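# Sharp logarithmic model estimates for a quasilinear SPDE at rational regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linares, Otto, Tempelmayr and Tsatsoulis constructed and estimated the renormalised model of a quasilinear parabolic equation on the whole space-time, for noises with a spectral gap and an irrational regularity exponent α. We remove the irrationality assumption, which in particular covers one-dimensional space-time white noise without an infrared cut-off. If α has denominator b, a component containing n noises carries a logarithm to the power at most ⌊n/b⌋. The power is ½⌊n/b⌋ when the numerator of α is odd or the noise is symmetric. For every admissible rational α we prove matching Gaussian lower bounds, valid for any choice of model. They hold at every order for the recentering maps, and at the first resonance for the model itself. We also obtain explicit moment growth and convergence as the mollification is removed.

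## 1. Introduction

### 1.1 Previous results

Consider
$$Lu=a(u)\Delta u+\xi\quad\text{on }\mathbb R^{1+d},\qquad L=\partial_0-\Delta .$$
The main theorem of Linares, Otto, Tempelmayr and Tsatsoulis [LOTT, Theorem 2.2] constructs its renormalised multi-index model, in the framework of [H1], and estimates it at all scales with no loss in the exponents. It assumes $d=1$ and a spectral gap inequality with exponent $\alpha\in(\frac14,\frac12)\setminus\mathbb Q$. Tempelmayr [T] extended the construction to higher dimensions and irrational $\alpha<1$, and proved convergence and uniqueness.

Irrationality excludes space-time white noise, for which $d=1$ and $\alpha=\frac12$. It is stated in [LOTT, §2.1] that logarithms are unavoidable for rational $\alpha$ and "are not captured in this work". The later treatments [BOT, GT] also assume irrationality. The theorems of [CH, HS, BH, S] allow white noise, but they use truncated or massive kernels, treat bounded scales, and lose a small power. Gaussian tail bounds for such models are proved in [BHT].

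To my knowledge, the following are new: the whole-space construction for rational $\alpha$, the powers of the logarithm, and their optimality.

### 1.2 Setting

Write $y=(y_0,y')$, $|y|=|y_0|^{1/2}+|y'|$ and $D=d+2$. For frequencies put $|k|=(k_0^2+|k'|^4)^{1/4}$. For $\mathbf n\in\mathbb N_0^{1+d}$ put $|\mathbf n|=2n_0+n_1+\dots+n_d$. Degrees and dilations are parabolic, and $\|\cdot\|_p$ is the $L^p$ norm in probability.

Kernels are rescaled by $\varphi^t(y)=t^{-D}\varphi(y_0/t^2,y'/t)$. Fix $\psi$ such that $\hat\psi$ is a smooth function of $|k|$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Write $f_t=\psi^t*f$.

Let $\nabla$ denote the Malliavin derivative, first defined on cylindrical functionals of $\xi$, and let
$$\|\zeta\|_*^2=(2\pi)^{-1-d}\int|k|^{4-2\alpha-D}|\hat\zeta(k)|^2\,dk .$$

**Assumption.** We have $\max(0,1-D/4)<\alpha<1$. The random tempered distribution $\xi$ is centred, and its law is invariant under translations and under $y'\mapsto-y'$. The operator $\nabla$ is closable in $L^2$, and $\operatorname{Var}Z\le\mathbb E\|\nabla Z\|_*^2$.

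For $d=1$ this is [LOTT, Assumption 2.1], with every $\alpha\in(\frac14,1)$ allowed. Fix $\theta\in[\frac12,1]$ and $C_0$ such that
$$\|Z-\mathbb EZ\|_p\le C_0\,p^\theta\,\big\|\|\nabla Z\|_*\big\|_p\qquad(p\ge2).\tag{1}$$

The value $\theta=1$ is always admissible. Indeed, let $Z$ be bounded with median $0$. Then $Z_\pm^{p/2}$ vanishes with probability at least $\frac12$, so
$$\mathbb EZ_\pm^p\le2\operatorname{Var}Z_\pm^{p/2}\le\tfrac{p^2}2\,\mathbb E\,Z_\pm^{p-2}\|\nabla Z\|_*^2.$$
Hölder's inequality and truncation give (1). Under a logarithmic Sobolev inequality one may take $\theta=\frac12$ [AS].

The mollified noise is $\eta=\varrho^\tau*\xi$, where $\varrho$ is Schwartz, even in $y'$, and has integral one.

As in [LOTT], the model is a formal power series in variables $\mathsf a_k$ ($k\ge0$) and $\mathsf p_{\mathbf n}$ ($\mathbf n\ne\mathbf0$), called $\mathsf z_k$ and $\mathsf z_{\mathbf n}$ there. Monomials are written $\mathsf z^\beta$, and the unit multi-indices are $e_k$ and $e_{\mathbf n}$. The number of noises and the homogeneity of $\beta$ are
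$$\nu(\beta)=1+\sum_kk\beta(k)-\sum_{\mathbf n}\beta(\mathbf n),\qquad|\beta|=\alpha\nu(\beta)+\sum_{\mathbf n}|\mathbf n|\beta(\mathbf n).$$
An index is *populated* if $\nu(\beta)\ge1$ or $\beta=e_{\mathbf n}$. For a linear map $S$ we write $S_\beta^\gamma=(S\mathsf z^\gamma)_\beta$. Put $\mathsf D=\sum_k(k+1)\mathsf a_{k+1}\partial_{\mathsf a_k}$.

### 1.3 Results

Let $\Lambda(R)=1+|\log R|$. For rational $\alpha$, let $b$ be its denominator in lowest terms, and set
$$\sigma=\begin{cases}\frac12&\text{if }b\alpha\text{ is odd, or if }\xi\text{ and }-\xi\text{ have the same law},\\1&\text{otherwise.}\end{cases}$$
For irrational $\alpha$, read $\sigma\lfloor n/b\rfloor$ as $0$.

**Theorem 1.** For each $\tau>0$ there are series $c$, $\Pi_x$ and $\pi^{\mathbf n}_{xy}$ ($\mathbf n\in\mathbb N_0^{1+d}$), supported on populated indices, with the following properties.

**(a) Equation.** The series $c$ is deterministic, involves only the $\mathsf a_k$, and is supported on $|\beta|\le2$. The $\Pi_{x\beta}$ are smooth, and $\Pi_{xe_{\mathbf n}}=(\cdot-x)^{\mathbf n}$. For $\nu(\beta)\ge1$,
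$$L\Pi_{x\beta}=\Big(\sum_k\mathsf a_k\Pi_x^k\Delta\Pi_x-\sum_l\tfrac1{l!}\Pi_x^l\,\mathsf D^lc+\eta\Big)_\beta .$$

**(b) Recentering.** We have $\pi^{\mathbf n}_{xy\beta}=0$ unless $|\mathbf n|\le|\beta|$, and $\pi^{\mathbf n}_{xye_{\mathbf m}}=\binom{\mathbf m}{\mathbf n}(y-x)^{\mathbf m-\mathbf n}1_{\mathbf m\ne\mathbf n}$. The multiplicative maps defined by
$$\Gamma^*_{xy}\mathsf a_k=\sum_l\tbinom{k+l}k(\pi^{\mathbf0}_{xy})^l\mathsf a_{k+l},\qquad\Gamma^*_{xy}\mathsf p_{\mathbf n}=\mathsf p_{\mathbf n}+\pi^{\mathbf n}_{xy}$$
satisfy $\Pi_x=\Gamma^*_{xy}\Pi_y+\pi^{\mathbf0}_{xy}$, $\ \Gamma^*_{xy}\Gamma^*_{yz}=\Gamma^*_{xz}$ and $\Gamma^*_{xx}=\mathrm{id}$.

**(c) Estimates.** For populated $\beta,\gamma$ with $n=\nu(\beta)-\nu(\gamma)\ge0$, for $p\ge2$, and for $R=|y-x|>0$,
$$\|\Pi_{x\beta}(y)\|_p\le C\,p^{\theta\nu(\beta)}R^{|\beta|}\Lambda(R)^{\sigma\lfloor\nu(\beta)/b\rfloor},\tag{2}$$
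$$\|(\Gamma^*_{xy})_\beta^\gamma\|_p\le C\,p^{\theta n}R^{|\beta|-|\gamma|}\Lambda(R)^{\sigma\lfloor n/b\rfloor}.\tag{3}$$
Entries with $n<0$ vanish. The constant $C$ depends only on $d,\alpha,\beta,\gamma,\varrho,C_0$.

**(d) Convergence.** As $\tau\to0$, the random variables in (2) and (3) converge in every $L^p$, $p<\infty$, at a polynomial rate. The limits do not depend on $\varrho$.

**(e) Strict triangularity.** There is a second family satisfying (a) and (b) for which $(\Gamma^*_{xy}-\mathrm{id})_\beta^\gamma=0$ unless $|\gamma|<|\beta|$. It satisfies (2) and (3) with $\Lambda(R)+\log(1+|x|)$ in place of $\Lambda(R)$.

For irrational $\alpha$, (b) already implies strict triangularity, and we recover [LOTT, Theorem 2.2] with explicit dependence on $p$. For white noise in one dimension, (2) reads
$$\|\Pi_{x\beta}(y)\|_p\le Cp^{\nu(\beta)/2}R^{|\beta|}\Lambda(R)^{\frac12\lfloor\nu(\beta)/2\rfloor}.$$

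**Theorem 2.** Let $\alpha$ be rational, let $\xi$ be Gaussian with $\mathbb E\,\xi(\zeta)^2=\|\zeta\|_*^2$, and let $\tau\le1$. Every family satisfying (a)–(c) obeys the following lower bounds, uniformly in $\tau$.

1. For $\beta=e_{b-1}$, $R\ge\tau$ and $|\log R|$ large,
$$\|\partial_1^{b\alpha}(\Pi_{x\beta})_R(x)\|_2\gtrsim\Lambda(R)^{1/2}.$$
2. For every $n\ge0$ there are populated $\beta,\gamma$ with $\nu(\beta)-\nu(\gamma)=n$ such that, for large $R=|y-x|$,
$$\|(\Gamma^*_{xy})_\beta^\gamma\|_2\gtrsim R^{|\beta|-|\gamma|}\Lambda(R)^{\frac12\lfloor n/b\rfloor}.$$

Thus no construction can lower the power $\frac12\lfloor n/b\rfloor$ in (3), for any $n$. Since $|e_{b-1}|=b\alpha$, the power in (2) is optimal for $\nu=b$, at both small and large scales. I do not claim that (2) is optimal for each individual $\beta$, or that $\sigma=1$ is optimal in the remaining non-symmetric case.

**Method.** We construct a model for every *reference scale* $r$, which has no logarithms at scale $r$. The models for $r=1$ and $r=R$ differ by a product of about $\Lambda(R)$ random unipotent matrices. We show that this product grows like a centred random walk on a nilpotent group. This requires localising the Malliavin derivative in both position and scale.

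Several ideas come from [LOTT]: the combination of the spectral gap with BPHZ renormalisation, the stationarity argument in Step 1, and the cancellation of the counterterm in Step 2. The description by charts and tangent vectors follows [BOT], and norms integrated over the base point follow [HS]. No estimate from these papers is assumed.

## 2. Preliminaries

### 2.1 Kernels and norms

Mollification by $\psi^t$ fixes polynomials, and $(f_t)_s=f_s$ for $s\ge2t$. There is a Schwartz function $K$ with $t^2LK^t=\psi^t-\psi^{2t}$. It satisfies $K^t*f=K^t*f_{t/2}$, so
$$f_t-f_{2t}=t^2K^t*(Lf)_{t/2}.\tag{4}$$

We use Liouville's theorem in the following form. If $\|W(y)\|_2\lesssim(1+|y|)^\mu$ and $LW$ is a polynomial, then $W$ is a polynomial of degree at most $\mu$. Indeed, its Fourier transform is supported at the origin.

Write $\{t\}=\max(t,1/t)$. For points $X=(x,r)$ and $Y=(y,s)$ of $\mathbb H=\mathbb R^{1+d}\times(0,\infty)$ put
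$$\omega(X,Y)=\frac{(r+s+|x-y|)^2}{rs}.$$
Then $\omega(X,Y)\ge\max(\{r/s\},1+|x-y|/r)$. Also $\omega(X,X')\le\omega(X,Y)\omega(Y,X')$, because $A+B-s\le AB/s$ for $A,B\ge s$.

Let $\hat\chi$ be a real, smooth, nonzero function of $|k|$ supported in an annulus. After normalising $\chi$, Plancherel's theorem shows that
$$\zeta\mapsto\big((z,s)\mapsto s^{\alpha-2+D/2}\chi^s*\zeta(z)\big)$$
is an isometry from $\|\cdot\|_*$ into $L^2(\mathbb H,dz\,ds/s)$. In this way we regard $\nabla Z$ as a function on $\mathbb H$.

For small $\varepsilon>0$ and $n\ge0$ define
$$\|\zeta\|_X=\|\omega(X,\cdot)^\varepsilon\zeta\|_{L^2(\mathbb H)},\qquad[Z]_{n,X}=\sup_{p\ge2}\Big(p^{-\theta n}\|Z\|_p+p^{-\theta(n-1)}\big\|\|\nabla Z\|_X\big\|_p\Big).$$
The norm $[\cdot]_{n,X}$ increases with $\varepsilon$ and is complete, by closability. The Leibniz rule, Hölder's inequality and the submultiplicativity of $\omega$ give
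$$[ZZ']_{n+n',X}\lesssim[Z]_{n,X}[Z']_{n',X},\qquad[Z]_{n,X}\le\omega(X,Y)^\varepsilon[Z]_{n,Y}.\tag{5}$$
For any measure $\mathfrak m$ on a set of indices $i$, the Cauchy–Schwarz inequality gives
$$\Big\|\int\zeta_i\,d\mathfrak m\Big\|_*^2\le\Big(\sup_Y\int\omega(X_i,Y)^{-2\varepsilon}d\mathfrak m\Big)\int\|\zeta_i\|_{X_i}^2\,d\mathfrak m.\tag{6}$$

Call a random field *tame* if it is smooth with respect to the relevant norm $[\cdot]_{n,X}$ and each derivative has polynomial growth. These qualitative bounds may depend on $\tau$. The field $\eta$ is tame.

### 2.2 Formal series

We add a variable $\mathsf p_{\mathbf0}$ and variables $\mathsf g_k$, $k\ge0$. The latter will absorb the dependence of the counterterms of homogeneity $2$ on the reference scale. Put
$$a(u)=\sum_k\mathsf a_ku^k,\qquad g(u)=\sum_k\mathsf g_ku^k,\qquad\mathcal A(u)=a(u)\Delta u+g(u),\qquad P_x=\sum_{\mathbf n}\mathsf p_{\mathbf n}(\cdot-x)^{\mathbf n}.$$
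Extend the gradings by
$$\nu(\beta)=1+\sum k\beta(\mathsf a_k)+\sum(k-1)\beta(\mathsf g_k)-\sum\beta(\mathsf p_{\mathbf n}),$$
$$\ell(\beta)=\sum\beta(\mathsf a_k)+\sum\beta(\mathsf g_k),\qquad m(\beta)=\sum|\mathbf n|\beta(\mathsf p_{\mathbf n})+2\sum\beta(\mathsf g_k),$$
and $|\beta|=\alpha\nu(\beta)+m(\beta)$. The functions $\nu-1$, $\ell$ and $m$ are additive.

For $\nu(\beta)\ge0$, the *rank* of $\beta$ is $(\nu,\ell,m)\in\mathbb N_0^3$, ordered lexicographically. This is a well-order. We write $\gamma\prec\beta$ if $\gamma$ has lower rank.

A *counterterm* is a deterministic series $c=\sum_kc^{(k)}\mathsf p_{\mathbf0}^k$, where the $c^{(k)}$ involve only the $\mathsf a$-variables, supported on $\beta\ne0$ with $\nu(\beta)\ge1$ and $|\beta|\le2$. Put $c(u)=\sum_kc^{(k)}u^k$.

Suppose that $U-P_x$ is supported on $\nu\ge1$, and let $F=\mathcal A(U)-c(U)+\eta$. Additivity of the gradings gives two facts.

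* $F-\mathcal A(P_x)$ is supported on $\nu\ge1$. The series $\mathcal A(P_x)$ is supported on $\nu=0$, $\ell=1$, and its $\beta$-coefficient is a homogeneous polynomial in $\cdot-x$ of degree $|\beta|-2$.
* For $\nu(\beta)\ge1$, the quantity $F_\beta+c_\beta$ involves only coefficients of $U$ and $c$ of lower rank.

A *substitution from $y$ to $x$* is a multiplicative map $S$ with
$$S\mathsf a_k=\mathsf a_k,\qquad S\mathsf g_k=\mathsf g_k+\phi^{(k)},\qquad S\mathsf p_{\mathbf n}=q^{\mathbf n}.$$
Here $\phi$ is a counterterm supported on $|\beta|=2$, and $q^{\mathbf n}-\frac1{\mathbf n!}\partial^{\mathbf n}P_x(y)$ is supported on $\nu(\beta)\ge1$, $|\beta|\ge|\mathbf n|$.

**Lemma 3.** Substitutions are algebra endomorphisms of the series on whose support $\nu$ is bounded below, and they are closed under composition. For $\nu(\gamma)\ge0$, the entry $S_\beta^\gamma$ is a universal polynomial in $y-x$ and the data $q^{\mathbf n}_{\beta'},\phi_{\beta'}$ with $\nu(\beta')\ge1$. Moreover:

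1. Give $(y-x)^{\mathbf n}$, $q^{\mathbf n}_{\beta'}$ and $\phi_{\beta'}$ the bidegrees $(0,|\mathbf n|)$, $(\nu(\beta'),|\beta'|-|\mathbf n|)$ and $(\nu(\beta'),0)$. Then $S_\beta^\gamma$ has bidegree $(\nu(\beta)-\nu(\gamma),|\beta|-|\gamma|)$.
2. $(S-\mathrm{id})_\beta^\gamma=0$ unless $\gamma\prec\beta$.
3. Only $\phi_{\beta'}$ of rank at most that of $\beta$ occur. Only $q^{\mathbf n}_{\beta'}$ with $\beta'\prec\beta$ occur, except in $S_\beta^{e_{\mathbf n}}=q^{\mathbf n}_\beta$.

*Proof.* Expand $S\mathsf z^\gamma$. Each replacement of a factor increases $(\nu,|\cdot|)$ by the stated bidegree and does not decrease $\ell$. This gives 1.

Fix $\beta$ and a lower bound for $\nu(\gamma)$. The $\mathsf a$-part of $\gamma$ divides $\mathsf z^\beta$. There are at most $\ell(\beta)$ factors $\mathsf g_k$, and each either divides $\mathsf z^\beta$ or has $k\le\sum_jj\beta(\mathsf a_j)$. The lower bound on $\nu(\gamma)$ and the inequality $|\gamma|\le|\beta|$ then leave finitely many $\gamma$. So $S$ is well defined. Closure under composition is checked on the generators.

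If $\nu(\gamma)=\nu(\beta)$, only translation terms are used, and these preserve $\ell$ and increase $m$. This gives 2.

For 3, every datum used has $\nu(\beta')\le\nu(\beta)-\nu(\gamma)$ and $\ell(\beta')\le\ell(\beta)$. For $\phi_{\beta'}$ we have $m(\beta')=0$. For $q^{\mathbf n}_{\beta'}$ we have $\ell(\beta')\le\ell(\beta)-\ell(\gamma)$. Finally, $\nu(\gamma)=\ell(\gamma)=0$ only for $\gamma=e_{\mathbf n}$. ∎

## 3. A model for every reference scale

**Proposition 4.** For $X=(x,r)$ and $Y=(y,s)$ in $\mathbb H$ there are counterterms $c^r$, series $U_X$ with $U_X-P_x$ supported on $\nu\ge1$, and substitutions $S_{XY}$ from $y$ to $x$ with $\phi=c^s-c^r$, such that
$$U_X=S_{XY}U_Y,\qquad S_{XY}S_{YY'}=S_{XY'},\qquad S_{XX}=\mathrm{id}.$$
If $x=y$, then $S_{XY}$ preserves homogeneity.

Put $F_X=\mathcal A(U_X)-c^r(U_X)+\eta$. For $\nu=\nu(\beta)\ge1$, the field $U_{X\beta}$ is tame, solves $LU_{X\beta}=F_{X\beta}$, and satisfies
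$$\partial^{\mathbf n}(U_{X\beta})_r(x)=0\quad\text{if }|\mathbf n|=|\beta|\text{ and }n_0=0.\tag{7}$$
For each such $\beta$ and each $\delta>0$ there is $\varepsilon>0$ such that, uniformly in $\tau$,
$$[U_{X\beta}(y)]_{\nu,X}\lesssim|y-x|^{|\beta|}\{|y-x|/r\}^\delta,\tag{8}$$
$$[(F_{X\beta})_t(y)]_{\nu,X}\lesssim t^{|\beta|-2}\{t/r\}^\delta(1+|y-x|/t)^{|\beta|-\alpha+\delta},\tag{9}$$
and, for $\nu(\gamma)\ge0$ and every $R>0$ with $R\ge|y-x|$,
$$[(S_{XY})_\beta^\gamma]_{\nu-\nu(\gamma),X}\lesssim R^{|\beta|-|\gamma|}\big(\{R/r\}\{R/s\}\big)^\delta,\qquad|c^r_\beta-c^s_\beta|\lesssim\{r/s\}^\delta.\tag{10}$$

The construction is covariant under translations and dilations. Spatial reflection multiplies the $\beta$-coefficients by $(-1)^{m(\beta)}$. If the law of $\xi$ is symmetric, $\xi\mapsto-\xi$ multiplies them by $(-1)^{\nu(\beta)}$.

*Proof.* We induct on the rank, simultaneously for all admissible noises and all $\tau$. Fix $\beta$ with $\nu=\nu(\beta)\ge1$. Each step uses finitely many earlier indices, so we may rename fixed multiples of $\delta$ and $\varepsilon$ in exponents as $\delta$.

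Every object will be determined uniquely by conditions that respect the listed symmetries, so covariance propagates. The dilated noise $r^{2-\alpha}\xi(r^2y_0,ry')$ satisfies the same assumptions as $\xi$. Hence we may take $X=(0,1)$ in the estimates. We write $U_z,F_z,S_{zy}$ when all reference scales are $1$. Translation covariance gives continuity in the base point in every $L^p$, and we use jointly measurable versions.

By Lemma 3 and (5), the bound (10) is available for every entry whose data have already been estimated. Section 2.2 also gives
$$F_{X\beta}=(S_{XY}F_Y)_\beta\tag{11}$$
once $\phi=c^s-c^r$ is defined at the current rank. This identity involves $U$ and $q$ only at lower ranks. For $r=s$ it holds whatever the value of $c^r_\beta$.

### Step 1. The expectation

Let $e(t)=\mathbb E(F_{0\beta})_t(0)$. By stationarity, $\mathbb E(F_{z\beta})_t(z)=e(t)$ for all $z$. For $t'\in[2t,4t]$, (11) therefore gives
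$$e(t')-e(t)=\int\psi^{t'}(z)\sum_{\gamma\prec\beta}\mathbb E\big[(S_{0z})_\beta^\gamma(F_{z\gamma})_t(z)\big]\,dz .$$
Using (9), and (10) with $R=t+|z|$, we get
$$|e(t')-e(t)|\lesssim t^{|\beta|-2}\{t\}^\delta.\tag{12}$$

If $|\beta|\le2$, then $m(\beta)\le1$. So there are four cases.

* If $|\beta|\le2$ and $m(\beta)=1$, set $c^1_\beta=0$. Reflection symmetry gives $e\equiv0$.
* If $|\beta|<2$ and $m(\beta)=0$, then $e(\infty)$ exists by (12). Choose $c^1_\beta$ so that $e(\infty)=0$. For $\beta=0$ this gives $c^1_0=0$.
* If $|\beta|=2$ and $m(\beta)=0$, choose $c^1_\beta$ so that $e(1)=0$.
* If $|\beta|>2$, set $c^1_\beta=0$.

In the last case, $U_0(0)=\mathsf p_{\mathbf0}$ gives $F_{0\beta}(0)=(a(\mathsf p_{\mathbf0})\Delta U_0(0))_\beta$. This is a sum of terms $\Delta U_{0\gamma}(0)$ with $\gamma\prec\beta$ and $|\gamma|=|\beta|>2$. They vanish by (8) and smoothness, so $e(0+)=0$.

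In every case, summing (12) over dyadic scales if necessary, $|e(1)|\lesssim1$. The constants $c^r_\beta$ are defined by the same conditions with $1$ replaced by $r$.

### Step 2. The Malliavin derivative

We prove
$$\big\|\|\nabla(F_{0\beta})_1(0)\|_X\big\|_p\lesssim p^{\theta(\nu-1)}.\tag{13}$$
Let $H$ be a random function on $\mathbb H$ with $\|H\|_{L^2(\mathbb H)}\le1$ almost surely, and put $\dot Z=\langle\nabla Z,\omega(X,\cdot)^\varepsilon H\rangle$. For a given $Z$, a suitable $H$ gives $\dot Z=\|\nabla Z\|_X$. So it suffices to bound $(\dot F_{0\beta})_1(0)$ uniformly in $H$.

The assumption on $\alpha$ allows us to fix $\alpha'<\alpha$ and $\kappa$ such that, for small $\varepsilon$,
$$1<2-\alpha'<\kappa<\min(2,\alpha+D/2-2\varepsilon).$$

**Notation.** The series supported on $\nu\ge1$ form a ring. We compute in this ring and consider only the finitely many coefficients $\gamma\le\beta$ (componentwise) with $\nu(\gamma)\le\nu$.

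Let $t\le1$ be dyadic and write $y=z+h$. For a series $W$ depending on $(z,h,t)$, write $W=\mathcal O(t^\mu)$ if, for some $N$ and all $p\ge2$,
$$\sup_z\,(1+|z|)^{-N}\|W_\gamma\|_p\lesssim p^{\theta(\nu(\gamma)-1)}t^\mu(1+|h|/t)^N .$$
Write $W=O(t^\mu)$ if, for some $N$ and some $\mathfrak q\in(1,2]$, the same right-hand side bounds
$$\big\|\,\|(1+|z|)^{-N}W_\gamma\|_{L^{\mathfrak q}(dz)}\big\|_p.$$

Hölder's inequality in $z$ and in probability gives $\mathcal O(t^\mu)\,O(t^{\mu'})=O(t^{\mu+\mu'})$, with a smaller $\mathfrak q>1$ and a larger $N$. Here the first factor is estimated, by Fubini, in a weighted $L^{Cp}$ norm in both variables. Both kinds of bound survive replacing $z$ by $z+h$, and convolution in $h$ with a Schwartz kernel at scale $t$.

**The noise.** We claim that
$$\dot\eta_t(y)=O(t^{\kappa-2}).\tag{14}$$
By definition,
$$\dot\eta_t=\int_0^\infty s^{\alpha-2+D/2}\,(\chi^s*\psi^t*\varrho^\tau)*(\omega^\varepsilon H)(\cdot,s)\,\frac{ds}s .$$
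The kernel vanishes unless $s\gtrsim t$. It is the rescaling to scale $s$ of a function in a fixed bounded subset of Schwartz space. Also
$$\omega(X,(z,s))\lesssim\{s\}\big(1+|z|/\max(1,s)\big)^2.$$

In the norm of $L^2((1+|z|)^{-2N}dz)$, the convolution is therefore $\lesssim s^{-\varepsilon}\|H(\cdot,s)\|_{L^2}$ for $s\le1$, by Young's inequality. For $s\ge1$ it is $\lesssim s^{\varepsilon-D/2}\|H(\cdot,s)\|_{L^2}$, by Cauchy–Schwarz. Cauchy–Schwarz in $s$ now gives (14).

**The linearised equation.** Put $u=U_0$, $w=\dot u$, $A=a(u)$, and
$$B=A\Delta+V,\qquad V=a'(u)\Delta u+g'(u)-(c^1)'(u).$$
Then $\dot F_0=Bw+\dot\eta$. The operator $B$ raises $\ell$ by at least one, so we need $w$ only on coefficients with $\ell<\ell(\beta)$. These have lower rank. On them $Lw=Bw+\dot\eta$, and (8) gives $\partial^{\mathbf m}w_1(y)=O(1)$ for all $\mathbf m$.

Define the tangent vectors $v_z^{\mathbf n}=S_{0z}\partial_{\mathsf p_{\mathbf n}}U_z$. Differentiating the definition of $F_z$ and the identity $U_z=S_{zy}U_y$ gives
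$$Bv_z^{\mathbf n}=S_{0z}\partial_{\mathsf p_{\mathbf n}}F_z,\qquad v_z^{\mathbf m}=\sum_{\mathbf n}J^{\mathbf m\mathbf n}v_y^{\mathbf n},\quad\text{where }J^{\mathbf m\mathbf n}=S_{0z}\partial_{\mathsf p_{\mathbf m}}q^{\mathbf n}_{zy}.\tag{15}$$
The sum is finite on each coefficient.

The $\gamma$-coefficients of $A,V,v,J$ involve only indices with at most $\nu(\gamma)-1<\nu$ noises. So the induction hypothesis applies to all of them, and it yields
$$\partial^{\mathbf m}(v_y^{\mathbf n})_t(y)=\mathbf n!\,1_{\mathbf m=\mathbf n}+\mathcal O(t^{|\mathbf n|-|\mathbf m|+\alpha'}),\tag{16}$$
$$\big((B-A(y)\Delta)v_y^{\mathbf n}\big)_t(y)=\mathcal O(t^{|\mathbf n|+\alpha'-2}),\qquad A(y)-A(z)=\mathcal O(t^{\alpha'}),\tag{17}$$
$$A(z),\quad J^{\mathbf m\mathbf n},\quad\partial^{\mathbf m}(v_z^{\mathbf n})_1(y)\quad\text{are all }\mathcal O(1).\tag{18}$$

To check these, bound $S_{0z}$, $S_{0y}$ and $q_{zy}$ by (10), taking for $R$ one plus the distance between the base points. An index with $\nu\ge1$ that contains $\mathsf p_{\mathbf n}$ has homogeneity at least $|\mathbf n|+\alpha$. So (8) and (9) handle all terms with $\nu\ge1$.

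Since $S_{0y}\mathsf p_{\mathbf0}=u(y)$, the terms with $\nu=0$ contribute to the first bound in (17) the amount
$$S_{0y}\big[\partial_{\mathsf p_{\mathbf n}}\mathcal A(P_y)-a(\mathsf p_{\mathbf0})\Delta\partial_{\mathsf p_{\mathbf n}}P_y\big](y).$$
This vanishes for $\mathbf n\ne\mathbf0$ and is $\mathcal O(1)$ for $\mathbf n=\mathbf0$. The second bound in (17) follows from $u(y)-u(z)=S_{0z}(U_z(y)-\mathsf p_{\mathbf0})$.

The error in (16) has no constant coefficient. Hence the matrix $\big(t^{|\mathbf m|-|\mathbf n|}\partial^{\mathbf m}(v_y^{\mathbf n})_t(y)\big)_{|\mathbf m|,|\mathbf n|\le1}$ has an $\mathcal O(1)$ inverse, given by a finite Neumann series. The unmollified matrix $(\partial^{\mathbf m}v_z^{\mathbf n}(z))_{|\mathbf m|,|\mathbf n|\le1}$ is invertible for the same reason. We may therefore define series $f^{\mathbf n}(z)$ by requiring that
$$R_z=w-\sum_{|\mathbf n|\le1}f^{\mathbf n}(z)v_z^{\mathbf n}\qquad\text{satisfies}\qquad\partial^{\mathbf m}R_z(z)=0\ \text{ for }|\mathbf m|\le1 .$$

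Consider the following statements about the coefficients with $\ell\le j$.

* (A$_j$): $f^{\mathbf n}(z)=O(1)$, and $\partial^{\mathbf m}(R_z)_t(y)=O(t^{\kappa-|\mathbf m|})$ for all $\mathbf m$.
* (B$_j$): $(BR_z)_t(y)=O(t^{\kappa-2})$.

Statement (A$_{-1}$) is empty.

**(A$_{j-1}$) implies (B$_j$).** By (15) we can write $R_z-R_y=\sum_{\mathbf n}\lambda^{\mathbf n}v_y^{\mathbf n}$. On coefficients with $\ell\le j-1$ we have, for $|\mathbf n|\ge2$,
$$\lambda^{\mathbf n}=-\sum_{|\mathbf m|\le1}f^{\mathbf m}(z)J^{\mathbf m\mathbf n}=O(1).$$
Apply $\partial^{\mathbf m}(\cdot)_t(y)$ with $|\mathbf m|\le1$ to $R_z-R_y$, and invert the matrix above. By (A$_{j-1}$) and (16), $\lambda^{\mathbf n}=O(t^{\kappa-|\mathbf n|})$ for $|\mathbf n|\le1$. Since $\kappa<2$, this bound holds for all $\mathbf n$.

Let $G_z=(B-A(z)\Delta)R_z$. Then $G_z(z)=V(z)R_z(z)=0$, and
$$G_z-G_y=\sum_{\mathbf n}\lambda^{\mathbf n}(B-A(y)\Delta)v_y^{\mathbf n}+(A(y)-A(z))\Delta R_z .$$
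Both $A$ and $B$ raise $\ell$. So (17) gives, on coefficients with $\ell\le j$,
$$(G_z-G_y)_t(y)=O(t^{\kappa+\alpha'-2}),\tag{19}$$
and the exponent is positive.

Put $\bar G^{(t)}(z)=(G_z)_t(z)$. Integrating (19) against $\psi^{2t}(h)$ gives
$$\bar G^{(2t)}-\psi^{2t}*\bar G^{(t)}=O(t^{\kappa+\alpha'-2}).$$
Telescoping, $\bar G^{(t)}-\psi^t*\bar G^{(s)}=O(t^{\kappa+\alpha'-2})$, uniformly in dyadic $s<t$. By tameness and $G_z(z)=0$, we have $\bar G^{(s)}\to0$ in the weighted norm as $s\to0$. Hence $\bar G^{(t)}=O(t^{\kappa+\alpha'-2})$. Finally,
$$(BR_z)_t(y)=\bar G^{(t)}(y)+(G_z-G_y)_t(y)+A(z)\Delta(R_z)_t(y)=O(t^{\kappa-2}).$$

**(A$_{j-1}$) and (B$_j$) imply (A$_j$), for $j<\ell(\beta)$.** For $|\mathbf n|\le1$ we have
$$(L-B)v_z^{\mathbf n}=-S_{0z}\partial_{\mathsf p_{\mathbf n}}\mathcal A(P_z).$$
This is a polynomial in $\cdot-z$ with $\mathcal O(1)$ coefficients, supported on $\ell\ge1$. Together with $Lw=Bw+\dot\eta$, (B$_j$) and (14), it gives $(LR_z)_t(y)=O(t^{\kappa-2})$. By (4),
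$$\partial^{\mathbf m}\big((R_z)_t-(R_z)_{2t}\big)(y)=O(t^{\kappa-|\mathbf m|}).\tag{20}$$

For $|\mathbf m|\le1$ and $y=z$, sum (20) over the scales below $t$. Since $\kappa>1$ and $\partial^{\mathbf m}R_z(z)=0$, we get $\partial^{\mathbf m}(R_z)_t(z)=O(t^{\kappa-|\mathbf m|})$. Taking $t=1$ and inverting the matrix gives $f^{\mathbf n}(z)=O(1)$. Then $\partial^{\mathbf m}(R_z)_1(y)=O(1)$ for all $\mathbf m$, by (18).

For $|\mathbf m|\ge2$, sum (20) over the scales between $t$ and $1$, using $\kappa<2$. The cases $|\mathbf m|=1$ and then $\mathbf m=\mathbf0$ at general $y$ follow by integrating along the segment from $z$ to $y$. This proves (A$_j$).

**Conclusion.** We arrive at (B$_{\ell(\beta)}$). Since
$$\dot F_0=BR_z+\sum_{|\mathbf n|\le1}f^{\mathbf n}(z)Bv_z^{\mathbf n}+\dot\eta,$$
we get $(\dot F_0)_{1/2}(z)=O(1)$. Integrating against $\psi(z)$ proves (13).

Step 1, (13) and (1) give, after rescaling,
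$$[(F_{Y\beta})_s(y)]_{\nu,Y}\lesssim s^{|\beta|-2}\qquad\text{for all }Y=(y,s).\tag{21}$$

### Step 3. Dependence of the counterterm on the scale

Let $|\beta|\le2$ and $Y=(0,s)$ with $s\in[\frac12,2]$. Let $S'$ be $S_{XY}$ with its data at the current rank set to zero. In place of (11) we have
$$F_{X\beta}=(S'F_Y)_\beta+c^s_\beta-c^1_\beta.$$
The map $S'$ preserves homogeneity. So (9) and (10) at lower ranks give
$$\big|\mathbb E(F_{X\beta})_t(0)-\mathbb E(F_{Y\beta})_t(0)-(c^s_\beta-c^1_\beta)\big|\lesssim t^{|\beta|-2}\{t\}^\delta .$$

If $|\beta|<2$, letting $t\to\infty$ gives $c^s_\beta=c^1_\beta$. If $|\beta|=2$, take $t=1$. The first expectation vanishes, and the second is bounded by (12), because it vanishes at $t=s$. Hence $|c^s_\beta-c^1_\beta|\lesssim1$.

By iteration, $c^s-c^r$ is supported on $|\beta|=2$ and satisfies the second bound in (10). Thus (11) now holds for all $X,Y$.

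### Step 4. Proof of (9)

Use (11) with $Y=(y,t)$, and (10) with $R=t+|y|$. We have $\omega(X,Y)\lesssim\{t\}(R/t)^2$ and $\{R\}\le\{t\}R/t$. So (5) and (21) give
$$[(F_{X\beta})_t(y)]_{\nu,X}\lesssim\sum_\gamma R^{|\beta|-|\gamma|}t^{|\gamma|-2}(\{t\}R/t)^\delta .$$
Only indices with $|\gamma|\ge\alpha$ occur, and (9) follows.

### Step 5. Integration

Write $f=F_{0\beta}$ and $\mu=|\beta|$. Take $\delta$ smaller than $\alpha/2$ and than the distance from $\mu$ to $\mathbb Z\setminus\{\mu\}$. For dyadic $t$ put $I_t=t^2K^t*f$. Then $LI_t=f_t-f_{2t}$, and (9) gives
$$[\partial^{\mathbf n}I_t(y)]_{\nu,X}\lesssim t^{\mu-|\mathbf n|}\{t\}^\delta(1+|y|/t)^{\mu-\alpha+\delta}.$$
Let $T^{<\mu}$, $T^{\le\mu}$ and $T^{=\mu}$ denote the parts of the Taylor series at $0$ of the indicated degrees. Set
$$\tilde U=\sum_{t<1}(1-T^{<\mu})I_t+\sum_{t\ge1}(1-T^{\le\mu})I_t .$$

Let $|y|=R$. In the norm $[\cdot]_{\nu,X}$ we have the following bounds.

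* For $t\le R$, the term $I_t(y)$ is $\lesssim t^{\alpha-\delta}R^{\mu-\alpha+\delta}\{t\}^\delta$, and $T^{<\mu}I_t(y)$ is $\lesssim\sum_{|\mathbf n|<\mu}t^{\mu-|\mathbf n|}R^{|\mathbf n|}\{t\}^\delta$.
* For $t>R$, Taylor's formula bounds $(1-T^{\le\mu})I_t(y)$ by $t^\mu\{t\}^\delta(R/t)^{\lfloor\mu\rfloor+1}$.
* The remaining terms are $\pm T^{=\mu}I_t(y)$ for $t$ between $1$ and $R$. Each is $\lesssim R^\mu\{t\}^\delta$.

Each of the three families sums to at most $CR^\mu\{R\}^\delta$. So $\tilde U$ satisfies (8). It is tame: use the tameness of $f$ for $t<1$, and the same bounds for derivatives for $t\ge1$.

By (9), $T^{<\mu-2}f=0$, and $(1-T^{\le\mu-2})f_t\to0$ as $t\to\infty$. Telescoping gives
$$L\tilde U=f-T^{=\mu-2}f_1.$$
If $\mu\notin\mathbb N$, put $U_{0\beta}=\tilde U$.

If $\mu\in\mathbb N$, a homogeneous polynomial $Q$ of degree $\mu$ is freely and uniquely determined by $LQ$ and its restriction to $y_0=0$. So there is a unique such $Q$ with $LQ=T^{=\mu-2}f_1$ for which $U_{0\beta}=\tilde U+Q$ satisfies (7). Its coefficients are bounded in $[\cdot]_{\nu,X}$, so (8) persists.

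By Liouville's theorem, the equation together with (7) and (8) determines $U_{0\beta}$ uniquely.

### Step 6. Transition maps

Set
$$Q=U_{X\beta}-\sum_{\nu(\gamma)\ge1}(S_{XY})_\beta^\gamma U_{Y\gamma}.\qquad\text{By (11),}\qquad LQ=\sum_{\nu(\gamma)=0}(S_{XY})_\beta^\gamma F_{Y\gamma}.\tag{22}$$
So $LQ$ is a polynomial. By (8) and Liouville's theorem,
$$Q=\sum_{|\mathbf n|\le|\beta|}q^{\mathbf n}_{XY\beta}(\cdot-y)^{\mathbf n}.$$
This defines the new data, and it is the only choice for which $U_{X\beta}=(S_{XY}U_Y)_\beta$. Uniqueness gives transitivity and $S_{XX}=\mathrm{id}$ at the current rank.

If $x=y$, then $Q$ vanishes at $x$ to order $|\beta|-\delta$. So only $|\mathbf n|=|\beta|$ occurs, and homogeneity is preserved.

Call $X,Y$ *neighbours* if $|x-y|\le r$ and $s/r\in[\frac12,2]$. For neighbours, $[Q(z)]_{\nu,X}\lesssim r^{|\beta|}$ on $|z-y|\le r$. Hence $[q^{\mathbf n}_{XY\beta}]_{\nu,X}\lesssim r^{|\beta|-|\mathbf n|}$.

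For general $X,Y$ write
$$S_{XY}=S_{(x,r)(x,R)}\,S_{(x,R)(y,R)}\,S_{(y,R)(y,s)}.\tag{23}$$
Split the two outer factors into $O(\Lambda(R/r)+\Lambda(R/s))$ transitions between neighbours. Each factor is the identity plus a strictly triangular matrix, and all but the middle one preserve homogeneity.

There are only finitely many rank-decreasing chains of possible entries starting at $\beta$, since each row is finite and ranks are well ordered. So each term in the expanded product contains a bounded number of off-diagonal entries. The number of terms is at most a power of $\Lambda(R/r)+\Lambda(R/s)$. By (5), each term is
$$\lesssim R^{|\beta|-|\gamma|}(\{R/r\}\{R/s\})^{C\varepsilon}.$$
This proves (10) and closes the induction. ∎

## 4. The power of the logarithm

Write $M_x^{r,s}=S_{(x,r)(x,s)}$. If $\alpha$ is irrational, there are no indices with $\nu\ge1$ and integer homogeneity, so $M_x^{r,s}=\mathrm{id}$. In this section $\alpha$ is rational.

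Since $M_x^{r,s}$ preserves homogeneity, its entry $(\beta,\gamma)$ vanishes unless
$$\nu(\beta)-\nu(\gamma)=jb\quad\text{and}\quad m(\gamma)-m(\beta)=jb\alpha$$
for an integer $j\ge0$. We call $j$ the *layer* of the entry. Layers add under matrix multiplication, and the entries of layer $0$ are those of the identity.

If $\sigma=\frac12$, the entries of layer one are centred. Indeed, if $b\alpha$ is odd, reflection about $x$ changes their sign. Otherwise $b$ is odd and the noise is symmetric, and $\xi\mapsto-\xi$ changes their sign.

The spectral gap inequality controls variances, but we also need decay of covariances between scales. We obtain it from stationarity and the next lemma.

**Lemma 5.** For $|x-y|\le2r$ and $p<\infty$,
$$\|(S_{(x,r)(y,r)}-\mathrm{id})_\beta^\gamma\|_p\lesssim_p r^{|\beta|-|\gamma|}(|x-y|/r)^{1/(2b)}.$$

*Proof.* Take $r=1$. Call a random variable *small* if each of its $L^p$ norms is $\lesssim_p|x-y|^{1/(2b)}$. By Lemma 3 it suffices to show, by induction on the rank, that $q^{\mathbf n}_{xy\beta}$ is small whenever $\nu(\beta)\ge1$.

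If $|\mathbf n|<|\beta|$, then $|\beta|-|\mathbf n|\ge1/b$, and (10) with $R=|x-y|$ suffices.

It remains to treat the part of degree $|\beta|$ of the polynomial $Q$ in (22). The coefficients of $LQ$ are small by induction. For $|\mathbf n|=|\beta|$ with $n_0=0$, (22) and (7) give
$$\mathbf n!\,q^{\mathbf n}_{xy\beta}=\partial^{\mathbf n}(U_{x\beta})_1(y)-\partial^{\mathbf n}(U_{x\beta})_1(x)-\sum_{\gamma\prec\beta,\ \nu(\gamma)\ge1}(S_{xy})_\beta^\gamma\,\partial^{\mathbf n}(U_{y\gamma})_1(y).$$
This is small, by (8) and induction. These coefficients and $LQ$ determine the top-degree part of $Q$. ∎

**Lemma 6.** Let $\sigma=\frac12$, $r\le s$, and $r'/r,\ s'/s\in[\frac12,2]$. Let $Z(x)$ and $Z'(x)$ be entries of layer one of $M_x^{r,r'}$ and $M_x^{s,s'}$. Then $|\mathbb EZ(0)Z'(0)|\lesssim(r/s)^{\varepsilon'}$ for some $\varepsilon'>0$.

*Proof.* Let $\mathcal B=\{|x|\le\sqrt{rs}\}$. Transitivity gives
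$$S_{(0,s)(x,s)}M_x^{s,s'}=M_0^{s,s'}S_{(0,s')(x,s')}.$$
So Lemma 5 yields $\|Z'(x)-Z'(0)\|_2\lesssim(r/s)^{1/(4b)}$ on $\mathcal B$.

Let $\bar Z$ be the average of $Z$ over $\mathcal B$. By stationarity, $\mathbb EZ(x)Z'(x)$ does not depend on $x$. Averaging over $\mathcal B$ gives
$$|\mathbb EZ(0)Z'(0)|\lesssim\|\bar Z\|_2+(r/s)^{1/(4b)}.$$
The variable $\bar Z$ is centred. The spectral gap inequality, (6) and (10) give
$$\|\bar Z\|_2^2\lesssim\sup_z\frac1{|\mathcal B|}\int_{\mathcal B}(1+|x-z|/r)^{-2\varepsilon}dx\lesssim(r/s)^\varepsilon.\qquad∎$$

**Proposition 7.** An entry of layer $j$ satisfies
$$\|(M_x^{r,s})_\beta^\gamma\|_p\lesssim p^{\theta jb}\Lambda(r/s)^{\sigma j}.$$

*Proof.* Join $r$ to $s$ by a monotone sequence $r_0,\dots,r_n$ with $n\lesssim\Lambda(r/s)$. Take consecutive ratios equal to $2^{\pm1}$, except for the last, which lies in $[\frac12,2]$. Put $M_i=M_x^{r_{i-1},r_i}$.

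For an interval $I$ of indices, let $M_I$ be the ordered product of the $M_i$, and let $M_I^{(j)}$ be its part of layer $j$. We prove entrywise that
$$\|M_I^{(j)}\|_p\lesssim p^{\theta jb}|I|^{\sigma j}.$$

Expanding the product gives $O(|I|^j)$ terms, each $\lesssim p^{\theta jb}$ by (10). This settles the case $\sigma=1$. For $\sigma=\frac12$ we induct on $j$.

*Fluctuation.* By the Leibniz rule, $\nabla M_I^{(j)}=\sum_{i\in I}\zeta_i$, where
$$\zeta_i=\big(M_{I\cap(-\infty,i)}\,(\nabla M_i)\,M_{I\cap(i,\infty)}\big)^{(j)}.$$
The middle factor uses at least one layer. So (10) and induction give
$$\big\|\|\zeta_i\|_{(x,r_i)}\big\|_p\lesssim p^{\theta(jb-1)}|I|^{(j-1)/2}.$$
Since $\sup_t\sum_i\{r_i/t\}^{-2\varepsilon}\lesssim1$, inequality (6) gives $\|\sum_i\zeta_i\|_*^2\lesssim\sum_i\|\zeta_i\|^2_{(x,r_i)}$. The triangle inequality in $L^{p/2}$ and (1) now yield
$$\|M_I^{(j)}-\mathbb EM_I^{(j)}\|_p\lesssim p^{\theta jb}|I|^{j/2}.$$

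*Expectation.* For $j=1$ it vanishes. For $j=2$,
$$\mathbb EM_I^{(2)}=\sum_i\mathbb EM_i^{(2)}+\sum_{i<i'}\mathbb EM_i^{(1)}M_{i'}^{(1)}=O(|I|)$$
by Lemma 6.

For $j\ge3$, split $I$ into halves $I_1,I_2$. By induction the mixed terms are $O(|I|^{j/2})$, so
$$|\mathbb EM_I^{(j)}|\le|\mathbb EM_{I_1}^{(j)}|+|\mathbb EM_{I_2}^{(j)}|+C|I|^{j/2}.$$
Iterating gives the bound $C\sum_{k\ge0}2^k(2^{-k}|I|)^{j/2}\lesssim|I|^{j/2}$, because $j/2>1$. ∎

Now combine (23), Proposition 7 and the bound for neighbours. With $n=\nu(\beta)-\nu(\gamma)$ and any $R\ge|x-y|$, we obtain
$$\|(S_{xy})_\beta^\gamma\|_p\lesssim p^{\theta n}R^{|\beta|-|\gamma|}\Lambda(R)^{\sigma\lfloor n/b\rfloor},\tag{24}$$
because the layers of the two outer factors add up to at most $\lfloor n/b\rfloor$.

Likewise, take $R=|y-x|$ in $U_x=M_x^{1,R}U_{(x,R)}$ and use (8). This gives
$$\|U_{x\beta}(y)\|_p\lesssim p^{\theta\nu(\beta)}R^{|\beta|}\Lambda(R)^{\sigma\lfloor\nu(\beta)/b\rfloor}.\tag{25}$$
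Both bounds also hold for irrational $\alpha$, where $M_x^{r,s}=\mathrm{id}$.

## 5. Proof of Theorem 1

**Parts (a)–(c).** Take reference scale $1$. Then $S_{xy}$ fixes the $\mathsf g_k$, and we set them to zero. It remains to eliminate $\mathsf p_{\mathbf0}$.

Let $\mathcal D=\partial_{\mathsf p_{\mathbf0}}-\mathsf D$. We claim that $\mathcal DU_x=1$ and $\mathcal Dc^1=0$. We have $\mathcal DP_x=1$, and the chain rule gives
$$\mathcal D\big(a(U)\big)=a'(U)(\mathcal DU-1),\qquad\mathcal D\big(c(U)\big)=(\mathcal Dc)(U)+c'(U)(\mathcal DU-1).$$
The operator $\mathcal D$ lowers $\nu$ by one and preserves $\ell$ and $m$, so we can argue rank by rank.

Suppose the claim holds below some rank. By the two identities, $\mathcal D$ annihilates the part of $F_x+c^1$ of that rank. Steps 1 and 5 obtain the corresponding parts of $c^1$ and $U_x$ from it by linear operations that depend only on the rank. So $\mathcal D$ annihilates these too, which proves the claim.

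Let $\Pi_x$ and $c$ be the restrictions of $U_x$ and $c^1$ to $\mathsf p_{\mathbf0}=0$. The claim says that
$$U_x=\mathsf p_{\mathbf0}+e^{\mathsf p_{\mathbf0}\mathsf D}\Pi_x,\qquad c^1(u)=\sum_l\tfrac1{l!}u^l\,\mathsf D^lc .$$
This gives (a).

Define
$$\Gamma^*_{xy}W=\big(S_{xy}e^{\mathsf p_{\mathbf0}\mathsf D}W\big)\big|_{\mathsf p_{\mathbf0}=0},\qquad\pi^{\mathbf n}_{xy}=(q^{\mathbf n}_{xy}-\mathsf p_{\mathbf n})|_{\mathsf p_{\mathbf0}=0}.$$
The map $e^{\mathsf p_{\mathbf0}\mathsf D}$ is multiplicative and sends $\mathsf a_k$ to $\sum_l\binom{k+l}k\mathsf p_{\mathbf0}^l\mathsf a_{k+l}$. So $\Gamma^*_{xy}$ has the form stated in (b), and $U_x=S_{xy}U_y$ becomes $\Pi_x=\Gamma^*_{xy}\Pi_y+\pi^{\mathbf0}_{xy}$.

As in Step 6, this identity determines the $\pi^{\mathbf n}_{xy}$ recursively. The composition $\Gamma^*_{xy}\Gamma^*_{yz}$ has the same form, with data $\pi^{\mathbf n}_{xy}+\Gamma^*_{xy}\pi^{\mathbf n}_{yz}$. Hence transitivity holds.

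Finally, $e^{\mathsf p_{\mathbf0}\mathsf D}$ preserves $\nu$ and $|\cdot|$, so (24) and (25) give (c).

**Part (d).** Take two mollifiers $\varrho^\tau$ and $\tilde\varrho^{\tilde\tau}$ with $\tilde\tau\le\tau$. Run Section 3 for both at once, so that each object is a pair $(Z,\tilde Z)$. Replace each norm used at reference scale $r$ by
$$\|Z\|+\|\tilde Z\|+(1+r/\tau)^\varepsilon\|Z-\tilde Z\| .$$

Steps 1–6 use only products, linear operations independent of the mollifier, and (1). Recall that the matrix inverses are finite Neumann series. The product estimates hold for the new norms because $ZW-\tilde Z\tilde W=(Z-\tilde Z)W+\tilde Z(W-\tilde W)$. The second inequality in (5) holds with $2\varepsilon$, and (1) applies to differences.

The mollifier enters quantitatively only in (14). There the difference of the two kernels carries an extra factor $\min(1,\tau/s)$, and
$$(1+1/\tau)^\varepsilon\min(1,\tau/s)\lesssim1+s^{-\varepsilon}.$$
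Since $\kappa<\alpha+D/2-2\varepsilon$, (14) holds for pairs. Therefore (8) and (10) hold for pairs. At $r=1$ they bound the differences by a multiple of $\tau^\varepsilon$, which proves (d).

**Part (e).** The maps $\Gamma^*_{xy}$ do not decrease homogeneity. So passing to their homogeneity-preserving parts respects both multiplicativity and composition. Let $G_x$ be that part of $\Gamma^*_{0x}$. Its inverse is the corresponding part of $\Gamma^*_{x0}$, and it fixes the $\mathsf a_k$. Put
$$\tilde\Pi_x=G_x\Pi_x,\qquad\tilde\Gamma^*_{xy}=G_x\Gamma^*_{xy}G_y^{-1}.$$
These satisfy (b), and the homogeneity-preserving part of $\tilde\Gamma^*_{xy}$ is the identity. The estimates follow from (24), applied to $G_x^{\pm1}$ with $R=1+|x|$.

For (a), put $\mathcal E(u)=Lu-a(u)\Delta u+c^1(u)-\eta$. The equation for $\Pi_x$ says that
$$\mathcal E(\Pi_x)=N_x,\qquad\text{where }N_x=\big(LP_x-a(P_x)\Delta P_x\big)\big|_{\mathsf p_{\mathbf0}=0}.$$
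Recentering gives $\Gamma^*_{0x}N_x=N_0$. The coefficient $N_{x\beta}=N_{0\beta}(\cdot-x)$ is homogeneous of degree $|\beta|-2$ in $\cdot-x$. Comparing top-degree terms gives $G_xN_x=N_x$. Hence $\mathcal E(\tilde\Pi_x)=G_x\mathcal E(\Pi_x)=N_x$, which is (a). ∎

## 6. Proof of Theorem 2

Put $\beta_0=e_{b-1}$, so that $\nu(\beta_0)=b\ge2$ and $|\beta_0|=b\alpha$. Let $\partial^{\mathbf n}=\partial_1^{b\alpha}$ and
$$Y_t(x)=\partial^{\mathbf n}(\Pi_{x\beta_0})_t(x).$$
By (2), $\|Y_1(x)\|_2\lesssim1$.

By (a), (2) and Liouville's theorem,
$$\Pi_{x0}(y)=\int(e^{ik\cdot y}-e^{ik\cdot x})\,\widehat{\varrho^\tau}(k)\,\mathcal Z(dk),$$
where $\mathcal Z$ is a Gaussian spectral measure with control measure $\mathfrak m(dk)=\mathrm{const}\cdot|k|^{-2\alpha-D}dk$. Also $L\Pi_{x\beta_0}$ equals $\Pi_{x0}^{b-1}\Delta\Pi_{x0}$ plus a polynomial in $\Pi_{x0}$ of degree at most $b-1$ with deterministic coefficients. So its projection on the $b$-th Wiener chaos does not depend on $c$.

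For frequencies $k^{(1)},\dots,k^{(b)}$ and $J\subset[b]=\{1,\dots,b\}$, put $k^J=\sum_{j\in J}k^{(j)}$. For a multiplier $E$ define
$$\Phi[E]=\sum_{\emptyset\ne J\subset[b]}(-1)^{b-|J|}\Big(\sum_{j\in J}|(k^{(j)})'|^2\Big)E(k^J).$$
Let $E_0(k)=(ik_1)^{b\alpha}/(ik_0+|k'|^2)$.

The variable $Y_s(x)-Y_t(x)$ is obtained by applying the multiplier $E_0(\widehat{\psi^s}-\widehat{\psi^t})$ to $L\Pi_{x\beta_0}$ and evaluating at $x$. Expanding $\Pi_{x0}^{b-1}\Delta\Pi_{x0}$ shows that its symmetric kernel in the $b$-th chaos is
$$-\frac1b\,e^{ik^{[b]}\cdot x}\,\prod_j\widehat{\varrho^\tau}(k^{(j)})\;\Phi\big[E_0(\widehat{\psi^s}-\widehat{\psi^t})\big].\tag{26}$$

The rational function $\Phi[E_0]$ is not identically zero. Indeed, regard it as a function of a complex variable $k_0^{(1)}$, with the other variables generic. The term $J=[b]$ has a pole that no other term shares.

Choose a small closed ball $\Omega$ on which $\Phi[E_0]$ and all the $k^J$ are nonzero, and whose dyadic dilates $\lambda\Omega$ are disjoint. Since $\Phi[E_0]$ is homogeneous of degree $b\alpha$, the measure $|\Phi[E_0]|^2\mathfrak m^{\otimes b}$ is dilation invariant. So all the $\lambda\Omega$ have the same positive mass.

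**Part 1.** Let $\tau\le s\le t$ and $C/t\le\lambda\le1/(Cs)$, with $C$ large. On $\lambda\Omega$ the last factor of (26) equals $\Phi[E_0]$, and $|\widehat{\varrho^\tau}(k^{(j)})|\ge\frac12$. Summing over these dyadic $\lambda$ gives
$$\|Y_s(x)-Y_t(x)\|_2^2\gtrsim\log(t/s)$$
when $t/s$ is large. Take $s=\min(1,R)$ and $t=\max(1,R)$, and use $\|Y_1(x)\|_2\lesssim1$. This proves part 1.

**Part 2.** Let $W=\pi^{\mathbf n}_{xy\beta_0}$. Apply $\partial^{\mathbf n}(\cdot)_t(y)$ to the $\beta_0$-coefficient of the recentering identity, and let $t\to\infty$. By (c), the terms with $|\gamma|<|\beta_0|$ tend to zero in $L^2$, and so does $\partial^{\mathbf n}(\Pi_{x\beta_0})_t(y)-Y_t(x)$. Hence
$$\mathbf n!\,W=\lim_{t\to\infty}\big(Y_t(x)-Y_t(y)\big).$$

The kernel of $(Y_1-Y_t)(x)-(Y_1-Y_t)(y)$ is (26), with $s=1$, multiplied by $1-e^{ik^{[b]}\cdot(y-x)}$. By the Riemann–Lebesgue lemma, the mean square of this factor on $\lambda\Omega$, with respect to the invariant measure, tends to $2$ as $\lambda R\to\infty$.

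For $t\ge R$, sum over the dyadic $\lambda$ with $C/R\le\lambda\le1/C$. This gives $\|W\|_2\gtrsim\Lambda(R)^{1/2}$ for large $R$. Since $W=(\Gamma^*_{xy})_{\beta_0}^{e_{\mathbf n}}$, (3) gives $\|W\|_4\lesssim\Lambda(R)^{1/2}$. By the Paley–Zygmund inequality, $|W|\gtrsim\Lambda(R)^{1/2}$ with probability bounded below.

The Gaussian variable $\Pi_{x0}(y)$ has variance $\gtrsim R^{2\alpha}$. So the probability that $|\Pi_{x0}(y)|\le\epsilon_0R^\alpha$ is $O(\epsilon_0)$. For all $j,l\ge0$ it follows that
$$\|\Pi_{x0}(y)^jW^l\|_2\gtrsim R^{j\alpha}\Lambda(R)^{l/2}.\tag{27}$$

Write $n=lb+j$ with $0\le j<b$. Choose $N>\max(l,b)$ and put
$$\gamma=e_N+le_{\mathbf n},\qquad\beta=e_{N+j}+le_{b-1}.$$
Both are populated, $\nu(\beta)-\nu(\gamma)=n$, and $|\beta|-|\gamma|=j\alpha$. By (b),
$$\Gamma^*_{xy}\mathsf z^\gamma=\sum_{k\ge0}\tbinom{N+k}N\,\mathsf a_{N+k}\,(\pi^{\mathbf0}_{xy})^k(\mathsf p_{\mathbf n}+\pi^{\mathbf n}_{xy})^l .$$
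Only $k=j$ contributes to $\mathsf z^\beta$. The series $\pi^{\mathbf n}_{xy}$ has no constant coefficient, since $|\mathbf n|>\alpha$. So each of the last $l$ factors must supply exactly one $\mathsf a_{b-1}$. The constant coefficient of $\pi^{\mathbf0}_{xy}$ is $\Pi_{x0}(y)$. Therefore
$$(\Gamma^*_{xy})_\beta^\gamma=\tbinom{N+j}N\,\Pi_{x0}(y)^j\,W^l,$$
and (27) proves part 2. ∎

**Remark.** The entry $W$ connects two indices of equal homogeneity, and it is nonzero for large $R$. So for rational $\alpha$, strict triangularity is incompatible with estimates (2) and (3) that are uniform in the base point. Some dependence on $x$ in Theorem 1(e) is therefore necessary.
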